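\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\mathem{\textbf}
\renewcommand\thepart{\Roman{part}}
\renewcommand\labelenumi{(\theenumi)}

\begin{document}
\title[On the Growth of Spinal Groups]{On the Growth of Spinal Groups:\\
  a Proof by Counting Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups, Rooted Trees, Intermediate Growth, Periodic Groups}
\subjclass{20F69, 20E08, 20F50}

\begin{abstract}
  Laurent Bartholdi and Zoran \v{S}uni\'k proved in~\cite{BS} that their
  spinal groups have intermediate growth, with explicit lower and upper
  bounds. We give a short self-contained proof. All the upper bounds come
  from a single linear inequality between numbers of letters, which also
  shows that the groups are periodic. The lower bound comes from the
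  conjugates of one short element.
\end{abstract}
\maketitle

%----------------------------------------------------------------
\section{Introduction}
Rostislav Grigorchuk answered John Milnor's question on
growth~\cite{Mil} by constructing groups that grow faster than every
polynomial and slower than every exponential~\cite{Gri84,Gri85}. Laurent
Bartholdi and Zoran \v{S}uni\'k~\cite{BS} placed these examples in the
class of \mathem{spinal groups} $G_\omega$, which act on a rooted tree of
arbitrary degree $q$ and depend on a sequence $\omega$ of epimorphisms
between two finite groups. Their main result is that all these groups have
intermediate growth, with explicit bounds on the growth function
$\gamma_\omega$. We prove it here in full:
\begin{itemize}
\item Every spinal group has subexponential growth
  (Theorem~\ref{thm:subexp}).
\item Every spinal group satisfies $\gamma_\omega(n)\succsim e^{n^\alpha}$
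  with $\alpha=\log q/\log(2q)$ (Theorem~\ref{thm:lower}).
\item If $\omega$ is $r$-homogeneous, then
  $\gamma_\omega(n)\precsim e^{n^\alpha}$ with
  $\alpha=\log q/\log(q/\eta)$, where $\eta$ is the positive root of
  $X^r+X^{r-1}+X^{r-2}-2$. If $\omega$ is $r$-factorable, the same holds
  with $\sqrt[r]{2/3}$ in place of $\eta$ (Theorem~\ref{thm:upper}).
\end{itemize}
This covers Theorems~5.1, 5.3, 6.1, 6.4 and~6.6 of~\cite{BS}, in the
numbering of the arXiv version. There the constant $2/3$ is obtained only
for $q=2$, under an extra hypothesis, and the general constant is $3/4$. As
a by-product we recover periodicity and the general bounds on period growth
\cite[Theorems~7.1 and 7.3--7.5]{BS}, without assuming that the root group
acts regularly (Theorem~\ref{thm:period}).

The upper bounds in~\cite{BS} use three separate shortening lemmas, a
system of weights on the generators that extends the one in~\cite{Bar}, and
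portraits of variable depth, whose size is bounded by a concavity induction
and whose shapes are then enumerated. The account in
\cite[Chapter~10]{BGS} also uses weights and portraits. The lower bound
in~\cite{BS} iterates an inequality whose constants come from auxiliary
finite subgroups and change as $\omega$ is shifted. We use two tools
instead:
\begin{itemize}
\item A ``three-term inequality''. Decompose a word along the tree, and let
  $N_j$ be the number of letters from the level group that remain on level
  $j$. If the kernels of $\omega_{k+1},\dots,\omega_l$ cover that group,
  then
  \[N_{l-2}+N_{l-1}+N_l\le 2N_k+2q^l\]
  (Lemma~\ref{lem:three}). Both the constant $2/3$ and the polynomial
  defining $\eta$ can be read off this inequality. To pass to growth it is
  enough to list the words on a single level.
\item An ``element of small support''. For each $k$ there is a non-trivial
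  element of length $O(2^k)$ that acts only below a bounded number of
  vertices of level $k$ (Lemma~\ref{lem:small}). Products of its conjugates
  give the lower bound.
\end{itemize}

Several ingredients are borrowed. Decomposing words and showing that they
shorten is Grigorchuk's method. Counting only the letters from the level
group is standard (see for instance Dominik Francoeur~\cite{Fra}), and so
is the kind of encoding used in Lemma~\ref{lem:count}. When three kernels
already cover the level group, which forces $q=2$, a three-term inequality
is implicit in the proof of \cite[Lemma~6.5]{BS}. That proof also contains
the case $i=j-1$ of our Lemma~\ref{lem:kernel}. The closest later work is
by Bartholdi, Volodymyr Nekrashevych and Tianyi Zheng~\cite{BNZ}, who count
traverses in Schreier graphs that resemble a line, and recover in this way
the exponent of~\cite{Bar} for the first Grigorchuk group.
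Lemma~\ref{lem:kernel} is the counterpart for words of an inequality in
their Section~3. The step added here is the count of ``lone'' letters in
Lemma~\ref{lem:three}, which produces three terms however many kernels are
needed. In the lower bound, the substitution $\lambda_j$ is that of
\cite[Theorem~5.3]{BS}, a relative of Igor Lysionok's~\cite{Lys}, and the
use of commutators to control supports is familiar from the theory of
branch groups~\cite{BGS}. Our observation is that one commutator for each
distinct kernel makes the substitution an exact lift.

The proofs below do not rely on any of these papers.

%****************************************************************
\part{Spinal Groups}
\section{The Groups}
\subsection{Tree automorphisms}
Let $q\ge2$ and $Y=\{1,\dots,q\}$. The finite words over $Y$ form a rooted
tree, whose \mathem{level} $k$ is $Y^k$. The \mathem{section} of an
automorphism $g$ at a vertex $v$ is the automorphism $g|_v$ given by
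$g(vw)=g(v)\,g|_v(w)$. It satisfies
\begin{equation}\label{eq:sections}
  (gg')|_v=g|_{g'(v)}\,g'|_v .
\end{equation}
If $g$ fixes every vertex of level $k$ we say that it fixes that level. For
$k=1$ we then write $g=(g|_1,\dots,g|_q)$. A permutation of $Y$ acts on the
tree by changing only the first letter of each word.

\subsection{The construction}
Let $A$, the \mathem{root group}, be a transitive group of permutations of
$Y$, and let $B$, the \mathem{level group}, be a finite group. Let
$\omega=\omega_1\omega_2\dots$ be a sequence of epimorphisms $B\to A$ whose
kernels $K_1,K_2,\dots$ satisfy
\begin{equation}\label{eq:omega}
  \bigcup_{j\ge i}K_j=B\quad\text{and}\quad\bigcap_{j\ge i}K_j=1
  \qquad\text{for all }i\ge1.
\end{equation}
The kernels are proper subgroups of the same order. They are non-trivial,
since they cover $B$. For $b\in B$ and $k\ge0$ define automorphisms
recursively by
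\[b^{(k)}=\big(\omega_{k+1}(b),1,\dots,1,b^{(k+1)}\big).\]
By~\eqref{eq:omega}, each homomorphism $b\mapsto b^{(k)}$ is injective.

\begin{definition}
  The \mathem{spinal group} $G_\omega$ is generated by $A$ and the elements
  $b^{(0)}$, $b\in B$.
\end{definition}

A block $\omega_{k+1}\dots\omega_l$ is \mathem{complete} if
$K_{k+1}\cup\dots\cup K_l=B$. By~\eqref{eq:omega}, the sequence $\omega$
can be cut into complete blocks. It is \mathem{$r$-factorable} if this can
be done with blocks of length at most $r$. It is \mathem{$r$-homogeneous},
where $r\ge3$, if all its blocks of length $r$ are complete.

\subsection{Word and period growth}
Let $|g|$ be the length of $g\in G_\omega$ in the above generators. The
\mathem{word growth} $\gamma_\omega(n)$ is the number of elements of length
at most $n$, and the \mathem{period growth} $\pi_\omega(n)$ is the largest
of their orders. The growth is \mathem{subexponential} if
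$\frac1n\log\gamma_\omega(n)\to0$. We write $f\precsim f'$ if there is a
constant $C$ with $f(n)\le f'(Cn)$ for all $n\ge1$.

%----------------------------------------------------------------
\section{Some Tools}
\subsection{Decomposition of words}
We regard the elements of the free product $\Gamma=A*B$ as reduced words,
in which \mathem{$A$-letters} from $A\setminus\{1\}$ alternate with
\mathem{$B$-letters} from $B\setminus\{1\}$. Let $\|x\|$ be the number of
$B$-letters in $x$. The group $\Gamma$ acts on the tree through its
quotient $G_\omega$, and each $g\in G_\omega$ is represented by some $x$
with $\|x\|\le|g|$.

Sections can be computed on words. Let $\Gamma\wr A$ be the group of
symbols $a\,(x_1,\dots,x_q)$, with $a\in A$ and $x_y\in\Gamma$, multiplied
according to~\eqref{eq:sections}. Define homomorphisms
\[\psi_j:\Gamma\to\Gamma\wr A,\qquad a\mapsto a\,(1,\dots,1),\qquad
  b\mapsto(\omega_j(b),1,\dots,1,b).\]
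Given $x\in\Gamma$, put $x|_\emptyset=x$, and for $v\in Y^{j-1}$ let
$x|_{v1},\dots,x|_{vq}$ be the coordinates of $\psi_j(x|_v)$. By induction
on the level, \eqref{eq:sections} holds in $\Gamma$. Likewise, if $x$
represents $g$ and $v\in Y^k$, then $x|_v$ represents $g|_v$ when each
letter $b$ is read as $b^{(k)}$.

The \mathem{letters on level $k$} are the occurrences of letters in the
reduced words $x|_v$, $v\in Y^k$. The number of $B$-letters among them is
\[N_k=N_k(x)=\sum_{v\in Y^k}\big\|x|_v\big\|.\]

Level $j$ arises from level $j-1$ in two stages. First, each $B$-letter $b$
passes down one copy of itself and, if $b\notin K_j$, one $A$-letter; the
$A$-letters pass down nothing. Then the resulting words are reduced, say
from left to right, by multiplying neighbors from the same factor and
deleting identities.

Thus each $B$-letter on level $j$ is a product of a non-empty set of
$B$-letters on level $j-1$, and different letters use disjoint sets.
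Iterating, for $i\le j$ each $B$-letter on level $j$ is a product of a
non-empty set of $B$-letters on level $i$, its \mathem{ancestors}, and
different letters have disjoint sets of ancestors. In particular
\[\|x\|=N_0\ge N_1\ge N_2\ge\cdots.\]

\begin{lemma}\label{lem:kernel}
  If $i<j$, then at most $N_i-N_j+q^j$ of the $B$-letters on level $i$ lie
  in $K_j$.
\end{lemma}
\begin{proof}
  The $q^j$ words on level $j$ are alternating, so they contain at least
  $N_j-q^j$ $A$-letters. Hence at least $N_j-q^j$ of the $B$-letters on
  level $j-1$ lie outside $K_j$. Since $K_j$ is a subgroup, each of these
  has an ancestor on level $i$ outside $K_j$.
\end{proof}

\subsection{Counting on one level}
\begin{lemma}\label{lem:count}
  If $N_k(x)\le M$ whenever $\|x\|\le n$, then
  \[\gamma_\omega(n)\le\big(|A|+|B|\big)^{2M+3q^k}.\]
\end{lemma}
\begin{proof}
  The element represented by $x$ is determined by its action on $Y^k$ and
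  by the words $x|_v$, $v\in Y^k$. The action is given by an element of $A$
  at each of the fewer than $q^k$ vertices above level $k$. The words,
  listed in order and each followed by a comma, form a string of at most
  $2M+2q^k$ symbols. Pad it with blanks to a fixed length. The letters, the
  comma and the blank make an alphabet of size $|A|+|B|$.
\end{proof}

%****************************************************************
\part{Quantitative Estimates}
\section{Word Growth for Arbitrary Sequences}
\begin{theorem}\label{thm:subexp}
  Every spinal group has subexponential growth.
\end{theorem}

This theorem, and every later upper bound, rests on the next lemma.

\begin{lemma}[Three-Term Shortening]\label{lem:three}
  If $\omega_{k+1}\dots\omega_l$ is complete, then for every $x\in\Gamma$
  \[N_{l-2}+N_{l-1}+N_l\le2N_k+2q^l.\]
\end{lemma}
\begin{proof}
  Put $m=l-2$. One kernel cannot cover $B$, so $m\ge k$. Call a $B$-letter
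  on level $m$ \mathem{lone} if it has only one ancestor on level $k$, and
  let $L$ be the number of lone letters. The other $B$-letters on level $m$
  have at least two ancestors each, so $L+2(N_m-L)\le N_k$, that is,
  \[2N_m-N_k\le L.\]

  A lone letter has exactly one ancestor on each level $i$ with
  $k\le i\le m$, and equals it as an element of $B$. For $k<j\le l$, apply
  Lemma~\ref{lem:kernel} with $i=\min(j-1,m)$: at most $N_i-N_j+q^j$ lone
  letters lie in $K_j$. These kernels cover $B$, so
  \begin{align*}
    L&\le\sum_{j=k+1}^m(N_{j-1}-N_j)+(N_m-N_{l-1})+(N_m-N_l)
       +\sum_{j=k+1}^lq^j\\
     &\le N_k+N_m-N_{l-1}-N_l+2q^l.
  \end{align*}
  Comparing the two bounds on $L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
  Let $0=k_0<k_1<\cdots$ cut $\omega$ into complete blocks. Since the $N_j$
  do not increase, Lemma~\ref{lem:three} gives
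  $N_{k_t}\le\frac23(N_{k_{t-1}}+q^{k_t})$. By induction, using
  $q^{k_{t-1}}\le\frac12q^{k_t}$, we get
  \begin{equation}\label{eq:twothirds}
    N_{k_t}(x)\le(2/3)^t\|x\|+q^{k_t}\qquad\text{for all }t\ge0.
  \end{equation}
  By Lemma~\ref{lem:count},
  $\limsup_n\frac1n\log\gamma_\omega(n)\le2(2/3)^t\log(|A|+|B|)$. Now let
  $t\to\infty$.
\end{proof}

\subsection{The lower bound}
\begin{theorem}\label{thm:lower}
  Every spinal group satisfies $e^{n^\alpha}\precsim\gamma_\omega(n)$,
  where $\alpha=\frac{\log q}{\log(2q)}$.
\end{theorem}

Let $s$ be the number of distinct subgroups among the $K_j$. If $g$ fixes
level $k$, its \mathem{support} on that level is
$\{v\in Y^k: g|_v\ne1\}$. The support of $fgf^{-1}$ is the image of this
set under $f$. We write $[g,f]=gfg^{-1}f^{-1}$.

\begin{lemma}[Small Support]\label{lem:small}
  For every $k\ge1$ there is an element $z\ne1$ of $G_\omega$, of length at
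  most $2^{k+s+1}$, that fixes level $k$ and whose support there has at
  most $2^s$ vertices.
\end{lemma}
\begin{proof}
  Choose $h\in A$ with $h(1)=q$, and $c_j\in B$ with $\omega_j(c_j)=h$. Let
  $\Phi=\langle\tau\rangle*B$, with $\tau$ of infinite order, and let $R_j$
  be the normal closure of $K_j$ in $\Phi$; by convention $K_0=K_1$. Define
  a homomorphism $\rho_j$ from $\Phi$ to the automorphism group of the
  tree, and an endomorphism $\lambda_j$ of $\Phi$, by
  \[\rho_j:\ \tau\mapsto h,\ \ b\mapsto b^{(j)};\qquad\qquad
    \lambda_j:\ \tau\mapsto\tau c_j\tau^{-1},\ \ b\mapsto b.\]
  Each $\lambda_j$ maps each $R_i$ into itself. For $b\in B$, the
  automorphism $\rho_{j-1}(\tau b\tau^{-1})$ fixes the first level and has
  last coordinate $\omega_j(b)$. So the image of $\rho_{j-1}\lambda_j$
  fixes the first level, and its $q$ coordinates are homomorphisms on
  $\Phi$. The last of them is $\rho_j$ and the others kill $K_j$. Therefore
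  \begin{equation}\label{eq:lift}
    \rho_{j-1}\lambda_j(W)=(1,\dots,1,\rho_j(W))\qquad
    \text{for }W\in R_j.
  \end{equation}

  For $j=k,k-1,\dots,0$ we construct $W_j\in R_j\cap\dots\cap R_k$ such
  that $z_j=\rho_j(W_j)$ fixes the first level and has its last coordinate
  different from all its other coordinates. Such a $z_j$ is non-trivial,
  and commutes with no $a\in A$ that moves $q$.

  Take for $W_k$ any $d\in K_k\setminus\{1\}$. The last coordinate
  $d^{(k+1)}$ of $z_k$ is non-trivial and fixes the first level, so it is
  not in $A$, while the other coordinates are. Given $W_j$ with $j\ge1$,
  there are two cases.
  \begin{enumerate}
  \item If $K_{j-1}$ is one of $K_j,\dots,K_k$, put
    $W_{j-1}=\lambda_j(W_j)$. By~\eqref{eq:lift},
    \[z_{j-1}=(1,\dots,1,z_j).\]
  \item Otherwise $K_{j-1}\not\subseteq K_j$, as the kernels have equal
    order. Then $\omega_j(K_{j-1})$ is a non-trivial normal subgroup of the
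    transitive group $A$, so it has no fixed point. Choose $b\in K_{j-1}$
    such that $a=\omega_j(b)$ moves $q$, and put
    $W_{j-1}=[\lambda_j(W_j),\tau b\tau^{-1}]$. By~\eqref{eq:lift},
    \[z_{j-1}=(1,\dots,1,[z_j,a]).\]
  \end{enumerate}
  In both cases $W_{j-1}\in R_{j-1}\cap\dots\cap R_k$ and the last
  coordinate of $z_{j-1}$ is non-trivial, as required.

  Put $z=z_0$. Case~(2) occurs at most $s-1$ times. By the two displayed
  formulas, $z_j$ fixes level $k-j$, and the size of its support there is
  preserved in case~(1) and at most doubled in case~(2). This bounds the
  support of $z$. Finally, let $\ell_j$ be the number of letters
  $\tau^{\pm1}$ in $W_j$. Then $\ell_k=0$, and $\ell_{j-1}$ is at most
  $2\ell_j$ in case~(1) and at most $4\ell_j+4$ in case~(2). So $\ell_j+2$
  grows by a factor of at most $2$ or $4$ respectively, whence
  $\ell_0+2\le2^{k+s}$ and $|z|\le2\ell_0+1\le2^{k+s+1}$.
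\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Any vertex of level $k$ can be moved to any other by an element of length
  at most $2^k-1$. For $k=1$ use $A$. For $k\ge2$, by induction both
  vertices can be moved to children of $q\dots q1\in Y^{k-1}$ in at most
  $2^{k-1}-1$ steps each, and $B$ permutes these children transitively.

  With $z$ as in Lemma~\ref{lem:small}, every vertex of level $k$ therefore
  lies in the support of a conjugate of $z$ of length at most $2^{k+s+2}$.
  Choose such conjugates $g_1,\dots,g_m$ in turn, each having in its
  support a vertex missed by the earlier ones, until the level is covered.
  Then $q^k/2^s\le m\le q^k$. The $2^m$ products
  $g_1^{\epsilon_1}\cdots g_m^{\epsilon_m}$, $\epsilon_i\in\{0,1\}$, are
  distinct: the section at the new vertex of $g_m$ determines $\epsilon_m$,
  and we cancel the last factor and repeat. Hence
  \[\gamma_\omega\big(2^{s+2}(2q)^k\big)\ge2^{q^k/2^s}
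    \qquad\text{for all }k\ge1.\]
  Since $q^k=((2q)^k)^\alpha$ and $\gamma_\omega$ is non-decreasing, the
  theorem follows.
\end{proof}

%----------------------------------------------------------------
\section{Word Growth for Homogeneous and Factorable Sequences}
For $r\ge3$ let $\eta=\eta_r\in(0,1)$ be the positive root of
$X^r+X^{r-1}+X^{r-2}-2$.

\begin{theorem}[$\eta$- and $2/3$-Estimates]\label{thm:upper}
  We have $\gamma_\omega(n)\precsim e^{n^\alpha}$, where
  \begin{align*}
    \alpha&=\frac{\log q}{\log q-\log\eta}
      &&\text{if $\omega$ is $r$-homogeneous},\\
    \alpha&=\frac{\log(q^r)}{\log(q^r)-\log(2/3)}
      &&\text{if $\omega$ is $r$-factorable}.
  \end{align*}
\end{theorem}

For a homogeneous sequence Lemma~\ref{lem:three} applies at every position,
and we add up the resulting inequalities.

\begin{lemma}[$\eta$-Shortening]\label{lem:eta}
  If $\omega$ is $r$-homogeneous, then for all $x\in\Gamma$ and $k\ge0$
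  \[N_k(x)\le r\eta^{k-r}\|x\|+q^{k+r}.\]
\end{lemma}
\begin{proof}
  Since $N_k\le\|x\|$, we may assume $k\ge r$. Put $u_j=\eta^{-j}N_j$.
  Lemma~\ref{lem:three} for the block $\omega_{i+1}\dots\omega_{i+r}$ reads
  \[\eta^{r-2}u_{i+r-2}+\eta^{r-1}u_{i+r-1}+\eta^ru_{i+r}
    \le2u_i+2q^r(q/\eta)^i.\]
  Sum over $i=0,\dots,k-1$. As $r\ge3$, each of $u_r,\dots,u_k$ occurs on
  the left with total coefficient $\eta^{r-2}+\eta^{r-1}+\eta^r=2$. Discard
  the other terms on the left, divide by $2$ and cancel
  $u_r,\dots,u_{k-1}$. Since $q/\eta\ge2$, this leaves
  \[u_k\le u_0+\dots+u_{r-1}+q^r(q/\eta)^k
       \le r\eta^{-r}\|x\|+q^r(q/\eta)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  In the homogeneous case put $(\theta,Q)=(\eta,q)$ and use
  Lemma~\ref{lem:eta}. In the factorable case put $(\theta,Q)=(2/3,q^r)$
  and use~\eqref{eq:twothirds} with $k_t\le rt$. Either way,
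  Lemma~\ref{lem:count} gives a constant $C$ such that
  \[\log\gamma_\omega(n)\le C(\theta^tn+Q^t)\]
  for all $n\ge1$ and all integers $t\ge0$. For
  $t=\lceil\log n/\log(Q/\theta)\rceil$ we have
  $\theta^tn\le Q^t\le Qn^\alpha$, so
  $\log\gamma_\omega(n)\le2CQn^\alpha$.
\end{proof}

%----------------------------------------------------------------
\section{Periodicity and Period Growth}
The results on word growth are now proved. The same estimates, applied to
the powers of a word, bound its order. Let $E$ be the exponent of $A$.
By~\eqref{eq:omega} we also have $b^E=1$ for all $b\in B$. If $A$ acts
regularly, as is assumed in \cite[Section~7]{BS}, then $E$ divides $q$.

\begin{theorem}\label{thm:period}
  Every spinal group is periodic. If $\omega$ is $r$-homogeneous, then
  $\pi_\omega(n)\precsim n^{\log_{1/\eta}E}$. If $\omega$ is
  $r$-factorable, then $\pi_\omega(n)\precsim n^{r\log_{3/2}E}$.
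\end{theorem}

As usual since~\cite{Gri80}, we look at the section at a vertex of the
first power that fixes it; see Jan Moritz Petschick~\cite{Pet} for a
systematic use of such sections with non-regular root groups.

\begin{lemma}\label{lem:order}
  Let $k$, $\varepsilon>0$ and $C$ be such that
  $N_k(x)\le\varepsilon\|x\|+C$ for all $x\in\Gamma$. If $g\in G_\omega$
  and $\varepsilon|g|<1$, then $g^{E^{k+1}}=1$.
\end{lemma}
\begin{proof}
  Represent $g$ by $x$ with $\|x\|\le|g|$. Let $\mathcal O$ be an orbit of
  $g$ on $Y^k$, of size $\ell$. All sections of elements of $G_\omega$ act
  on $Y$ through $A$, so by induction $g^{E^i}$ fixes level $i$. Hence
  $\ell$ divides $E^k$.

  For $v\in\mathcal O$ put $y_v=(x^\ell)|_v\in\Gamma$.
  By~\eqref{eq:sections} we have $(x^{\ell t})|_v=y_v^t$ and
  $x|_v\,y_v=y_{g(v)}\,x|_v$, so the $y_v$ are conjugate to one another.
  Suppose they are not conjugate into $A$ or $B$. Then they are conjugate
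  to a reduced word $b_1a_1\cdots b_ma_m$ with $m\ge1$, so
  $\|y_v^t\|\ge t-O(1)$ as $t\to\infty$. Summing over $\mathcal O$ gives
  \[\ell t-O(1)\le N_k(x^{\ell t})\le\varepsilon|g|\,\ell t+C,\]
  which is false for large $t$. Thus $y_v^E=1$, and $g^{\ell E}$ fixes each
  $v\in\mathcal O$ with trivial section. The same is then true of
  $g^{E^{k+1}}$, for every orbit $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
  By~\eqref{eq:twothirds} and Lemma~\ref{lem:order} we have
  $\pi_\omega(n)\le E^{k_t+1}$, where $t=\lfloor\log_{3/2}n\rfloor+1$. This
  proves periodicity and, when $k_t\le rt$, the bound for factorable
  sequences. For homogeneous sequences, Lemmas~\ref{lem:eta}
  and~\ref{lem:order} give $\pi_\omega(n)\le E^{k+1}$, where
  $k=r+\lfloor\log_{1/\eta}(rn)\rfloor+1$.
\end{proof}

%----------------------------------------------------------------
\section{Final Remarks and Questions}
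We have not treated the more special results of~\cite{BS} on period growth,
namely the refinements for prime degree and for Grigorchuk $2$-groups, and
the lower bound (Theorems~7.6--7.8 there).

For $q=2$ and $r=3$ the first exponent in Theorem~\ref{thm:upper} cannot be
lowered, since Anna Erschler and Tianyi Zheng~\cite{EZ} showed that it is
the growth exponent of the first Grigorchuk group. For Grigorchuk
$2$-groups with $r>3$, Roman Muchnik and Igor Pak~\cite{MP} have slightly
smaller exponents, as is noted in~\cite{BS}. Lemma~\ref{lem:three} uses
only that the kernels are proper subgroups covering $B$. One may ask how
much its coefficients can be improved by taking into account how they
cover it, in particular when $q\ge3$.

%----------------------------------------------------------------
\end{document}
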